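\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{note}{Note}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CK}{\mathcal K}
\newcommand{\CU}{\mathcal U}
\newcommand{\CT}{\mathcal T}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\large\bf One-dimensional sigma models with more than eight supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One-dimensional supersymmetric sigma models are studied with no assumption on the multiplets, the number of fermions or the symmetries of the target. A model with at least five supercharges is real analytic, and a model with at least nine is determined near a point by a jet whose order is an absolute constant. Both bounds are sharp. Nevertheless curved targets, compact or of full holonomy, exist for every number of supercharges, with as many fermions as bosons.
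\end{abstract}

\section{Introduction}

A particle on a Riemannian manifold $(M,g)$ has $N$ supersymmetries if its phase space can be enlarged by fermions $\psi^1,\dots,\psi^n$ so that there are supercharges
\begin{equation}
Q_a=\Gamma^\mu_{a,i}(x)\,\psi^i p_\mu+C_{a,ijk}(x)\,\psi^i\psi^j\psi^k,\qquad a=1,\dots,N,
\end{equation}
satisfying
\begin{equation}
\{Q_a,Q_b\}=2\delta_{ab}H,\qquad H=\tfrac12 g^{\mu\nu}p_\mu p_\nu+(\mbox{terms with fermions}).
\end{equation}
Such a system is called a one-dimensional sigma model. Every metric occurs for $N=2$, every K\"ahler metric for $N=4$, and every hyperk\"ahler metric for $N=8$ (\cite{AF}). Other models with $5\le N\le8$ are governed by harmonic functions (\cite{DE}, \cite{GPS}, \cite{GRT}).

It has long been expected that eight is the largest number of supercharges that allows a rich geometry. In \cite{GPS} flat geometry is listed as the anticipated counterpart of sixteen supercharges. Flatness is proved in \cite{PSS} for $\mathrm{Spin}(9)$-invariant models with nine bosons and sixteen fermions, and it is pointed out there that other fermion contents are not covered. In \cite{BKS} a particular $N=9$ multiplet is shown to have only free actions. The general expectation is stated there, with the warning that the argument is not a complete proof. A general result has to allow arbitrarily many fermions, since with enough of them there are Calogero models for every even $N$ (\cite{KLS}).

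The models with $n=\dim M$ have a geometry of their own (\cite{CP}, \cite{GPS}), called Clifford K\"ahler with torsion in \cite{Hull}. Hull asks there which values of $N$ can arise. He derives differential constraints when the complex structures are simultaneously constant, and the non-trivial examples that he records have $N\le 8$.

We will settle both questions. The expectation is true in the following form. For $N\ge5$ every model is real analytic (section 4). There is an absolute constant $k$ such that for $N\ge9$ every model is determined near a point, up to isomorphism, by the $k$-jet of its supercharges at that point (section 6). The constant does not depend on $N$, $n$ or $\dim M$; we do not compute its value. Thus free functions disappear beyond eight supercharges. The expectation is false if it is read as flatness. For every $N$ we will construct models with $n=\dim M$ on compact manifolds that admit no flat metric, and on complete manifolds with holonomy $SO(\dim M)$ (section 7).

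The numbers $5$ and $9$ come from the Clifford relations among the leading coefficients $\Gamma_a$. The symbol of the supersymmetry equations is a Koszul complex on the cone $\sum\lambda_a^2=0$. The Clifford relations confine its degeneracy locus to the origin for real covectors, and to an isotropic subspace for complex ones. Since the supercharges are cubic in the fermions, we need this locus to have codimension at least $4$ in the cone. This holds for $N\ge5$ and $N\ge9$ respectively (sections 3 and 5).

The use of square-zero supercharges and of Koszul complexes on their variety belongs to the pure spinor method; see \cite{MS}, \cite{ESW}, and \cite{ENSW} for one dimension. The way of proving analyticity by an elliptic choice of gauge is that of \cite{DK}.

\section{Preliminaries}

Let $M$ be a smooth manifold of dimension $d$ and $F$ a real vector bundle of rank $n$ on $M$ with a positive definite inner product $\ip{\cdot}{\cdot}$. We denote by $\iota(w)$ the contraction of $\Lambda F$ with $w\in F$. Inner products are extended bilinearly to complexifications. Repeated Greek indices and repeated indices $i$ are summed.

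A {\it chart} consists of local coordinates $x^\mu$ and a local orthonormal frame $\psi^i$ of $F$. In a chart, let $\CA$ be the algebra of polynomials in $p_1,\dots,p_d$ whose coefficients are smooth sections of $\Lambda F$. It is graded by $\deg\psi^i=1$ and $\deg p_\mu=2$. It has the graded Poisson bracket defined by
\[
\{p_\mu,f(x)\}=\partial_\mu f,\qquad \{\psi^i,\psi^j\}=\delta^{ij},
\]
the other brackets of generators being zero. For odd $Q$ we have
\begin{equation}\label{bracket}
\{Q,B\}=\frac{\partial Q}{\partial p_\mu}\frac{\partial B}{\partial x^\mu}-\frac{\partial Q}{\partial x^\mu}\frac{\partial B}{\partial p_\mu}+(\iota(\psi^i)Q)(\iota(\psi^i)B).
\end{equation}
The bracket identifies $\CA^2$ with the infinitesimal automorphisms of the Euclidean bundle $F$. The subspace $\Lambda^2F$ corresponds to $so(F)$, and $p_\mu$ is the lift of $\partial_\mu$ that kills the frame. This fixes the rule for a change of chart, and $\CA$ is globally defined (\cite{Roy}). In particular, if $\psi'=G(x)\psi$ then
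\begin{equation}\label{frame}
p'_\mu=p_\mu+\theta_\mu,
\end{equation}
where $\theta_\mu\in\Lambda^2F$ acts on the frame $\psi'$ by the matrix $-(\partial_\mu G)G^{-1}$.

\begin{definition}
A {\it model with $N$ supercharges} is a triple $(M,F,\{Q_a\})$ with $Q_1,\dots,Q_N\in\CA^3$ such that $\{Q_a,Q_b\}=2\delta_{ab}H$ for some $H\in\CA^4$, and such that the coefficient $g^{\mu\nu}$ of $\frac12p_\mu p_\nu$ in $H$ is positive definite. Its inverse $g$ is the {\it metric} of the model. An {\it isomorphism} is a diffeomorphism covered by an isometry of the bundles that preserves each $Q_a$. A {\it root model} is a model with $n=d$.
\end{definition}

\begin{note}
The bracket used in physics differs by a factor $\sqrt{-1}$, which is absorbed in $\psi$. Nothing is assumed about auxiliary fields or off-shell closure. The root models are the Hamiltonian form of the Clifford K\"ahler with torsion models of \cite{GPS} and \cite{Hull}; see \cite{FIS} for the supercharges of the latter.
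\end{note}

\begin{remark}
Potentials and magnetic fields add terms of degree $1$ to the supercharges. The terms of degree $3$ still form a model, so our results on the metric apply to such systems too.
\end{remark}

In a chart we write
\[
Q_a=\Gamma_a^\mu p_\mu+C_a,\qquad \Gamma_a^\mu(x)\in F,\quad C_a(x)\in\Lambda^3F.
\]
The components of $\Gamma_a^\mu$ and $C_a$ are the {\it coefficients} of the model. By a jet of the model we mean the jet of its coefficients. A model with constant $\Gamma_a^\mu$ and $C_a=0$ is called {\it free}. For a covector $\xi$ we put $\Gamma_a\xi=\Gamma_a^\mu\xi_\mu$.

Let $V=\C^N$ with the quadratic form $\lambda^2=\sum_a\lambda_a^2$, and let
\[
R=\C[\lambda_1,\dots,\lambda_N]/(\lambda^2)=\bigoplus_{j\ge0}R_j,\qquad R_j=0\ \mbox{ for } j<0.
\]
Put $Q(\lambda)=\sum_a\lambda_aQ_a$, and similarly for $\Gamma$ and $C$. The sign $\equiv$ denotes equality with coefficients in $R$. We have $\{Q(\lambda),Q(\lambda)\}=2\lambda^2H$. Collecting the terms of degree $2$, $1$ and $0$ in $p$ by (\ref{bracket}), we obtain
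\begin{itemize}
\item[(Q2)] $\ip{\Gamma_a\xi}{\Gamma_b\eta}+\ip{\Gamma_b\xi}{\Gamma_a\eta}=2\delta_{ab}\,g^{\mu\nu}\xi_\mu\eta_\nu$,
\item[(Q1)] $\Gamma^\mu(\lambda)\wedge\partial_\mu\Gamma^\nu(\lambda)+\iota(\Gamma^\nu(\lambda))C(\lambda)\equiv0$,
\item[(Q0)] $\Gamma^\mu(\lambda)\wedge\partial_\mu C(\lambda)+\frac12\,\iota(\psi^i)C(\lambda)\wedge\iota(\psi^i)C(\lambda)\equiv0$.
\end{itemize}

There are unique $A_\mu\in\Lambda^2F$ such that
\[
H-\tfrac12g^{\mu\nu}(p_\mu+A_\mu)(p_\nu+A_\nu)\in\Lambda^4F.
\]
The lifts $p_\mu+A_\mu$ define a metric connection $\nabla$ on $F$. By uniqueness it does not depend on the chart. Its components are rational functions of the coefficients and their first derivatives.

\begin{definition}
Fix $o\in M$ and orthonormal bases of $T_oM$ and $F_o$. The {\it normal chart} consists of the geodesic normal coordinates of $g$ and the frame that is $\nabla$-parallel along the geodesics from $o$.
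\end{definition}

\begin{remark}\label{normal}
The normal chart depends only on $H$ and the bases. Each jet of the model at $o$ in the normal chart is determined by the bases and a finite jet in any other chart.
\end{remark}

\section{Koszul complexes on the null cone}

In this section we will prove two algebraic lemmas. A linear map $w:V\to E$ is regarded as an element $w(\lambda)$ of $E\otimes R_1$.

\begin{lemma}\label{koszul}
Let $N\ge3$, let $E$ be a finite-dimensional complex vector space, and let $w:V\to E$ be a linear map whose kernel $K$ is isotropic. Then the complex
\[
0\to R\to E\otimes R\to\Lambda^2E\otimes R\to\cdots
\]
with the differential $w(\lambda)\wedge$ is exact at $\Lambda^iE\otimes R$ for $i<N-1-\dim K$.
\end{lemma}

\begin{proof}
This is the Koszul complex of the components of $w(\lambda)$. Let $I\subset R$ be the ideal that they generate. The cohomology vanishes in degrees below the depth of $I$ (\cite[Theorem 17.4]{Eis}). The ring $R$ is a hypersurface domain of dimension $N-1$. Hence it is Cohen--Macaulay, and the depth of $I$ equals its codimension (\cite[Chapter 18]{Eis}). Since $K$ is isotropic, $R/I$ is the ring of polynomials on $K$. So the codimension is $N-1-\dim K$.
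\end{proof}

Now let $N=9$. Let $S$ be the ring of complex polynomials in a variable $t$ and the entries of a skew-symmetric $9\times9$ matrix $L$. Put
\[
u=(t+L)\lambda\in V\otimes R_1\otimes S.
\]
For $m\in\Z$ let $\CU(m)$ be the complex with the terms $\CU(m)^i=\Lambda^iV\otimes R_{i+m}\otimes S$ and the differential $u\wedge$.

\begin{lemma}\label{universal}
There is an integer $e\ge1$ with the following property. For $-2\le m\le3$ there are $S$-linear maps $h:\CU(m)^i\to\CU(m)^{i-1}$, $i\le4$, such that
\[
u\wedge h(z)+h(u\wedge z)=t^ez\qquad\mbox{for all } z\in\CU(m)^i,\ i\le3.
\]
\end{lemma}

\begin{proof}
Give $t$ and $L$ complex values with $t\ne0$. If $(t+L)\lambda=0$, then the inner product with $\lambda$ gives $t\lambda^2=0$. So the kernel of $t+L$ is isotropic, and its dimension is at most $4$. By Lemma \ref{koszul} the specialized complex is exact in degrees $i\le3$.

Thus $\CU(m)[t^{-1}]$ is a complex of free $S[t^{-1}]$-modules of finite rank that is exact in degrees $\le3$ modulo every maximal ideal. Its first differential is injective on every fiber, so it is split injective with a projective cokernel. The map from this cokernel to the next term is again injective on every fiber, and we can continue up to degree $3$. The splittings give a contracting homotopy in degrees $\le3$ over $S[t^{-1}]$. Multiply it by a power of $t$ that clears the denominators for all six values of $m$.
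\end{proof}

We fix such an $e$ and put
\begin{equation}\label{const}
\kappa=4e,\qquad k=2\kappa.
\end{equation}
These numbers are defined without reference to any model.

\section{Analyticity}

In this section we assume $N\ge5$. We will use the following facts on second order systems with as many equations as unknowns.
\begin{itemize}
\item[(E1)] A quasilinear system with smooth coefficients that is elliptic at some $1$-jet over a point has a smooth solution near that point (\cite[Appendix, \S K]{Besse}).
\item[(E2)] If a system is analytic in all its arguments and elliptic along a smooth solution, then the solution is real analytic (\cite{Morrey}).
\end{itemize}

Let $\xi\ne0$ be a real covector and put $v_a=\Gamma_a\xi$. By (Q2) the vectors $v_a$ are mutually orthogonal of length $|\xi|$. Consider the operator
\[
T_\xi\beta=\sum_a\iota(v_a)(v_a\wedge\beta),\qquad\beta\in\Lambda^2F.
\]
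Complete the $v_a$ to an orthogonal basis. On a basis monomial containing $r\le2$ of the $v_a$, the operator $T_\xi$ acts by $(N-r)|\xi|^2$. Hence $T_\xi$ is invertible.

\begin{lemma}\label{gauge}
Near every point there is a chart in which
\begin{equation}\label{gaugeeq}
\partial_\mu(\rho\,g^{\mu\nu})=0,\qquad\partial_\mu\Bigl(\sum_a\iota(\Gamma_a^\mu)C_a\Bigr)=0,
\end{equation}
where $\rho=(\det g_{\mu\nu})^{1/2}$.
\end{lemma}

\begin{proof}
The first equation says that the coordinates are harmonic, and such coordinates exist (\cite{DK}). Keep them, and change the frame by $G=\exp b(x)$ with $b(x)\in so(n)$. By (\ref{frame}), $C_a$ is replaced by $C_a-\Gamma_a^\mu\wedge\theta_\mu$. So the second equation becomes a quasilinear second order system for $b$. At $b=0$ its principal symbol is $\pm T_\xi$ under the identification of $so(n)$ with $\Lambda^2F$. It has a local solution by (E1).
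\end{proof}

We regard (Q1), (Q0) and (\ref{gaugeeq}) as a first order system for the unknown $U=(\Gamma_a^\mu,C_a)$, with $g^{\mu\nu}=\ip{\Gamma_1^\mu}{\Gamma_1^\nu}$. It has the form
\begin{equation}\label{system}
B^\mu(U)\,\partial_\mu U=B^0(U),
\end{equation}
where $B^\mu$ and $B^0$ are real analytic wherever $g^{\mu\nu}$ is positive definite.

\begin{lemma}\label{symbol}
If $U$ satisfies {\rm (Q2)} and $\xi\ne0$ is real, then $B^\mu(U)\xi_\mu$ is injective.
\end{lemma}

\begin{proof}
Let $(\dot\Gamma,\dot C)$ be in the kernel. The symbols of (Q1) and (Q0) give
\[
v(\lambda)\wedge\dot\Gamma^\nu(\lambda)\equiv0,\qquad v(\lambda)\wedge\dot C(\lambda)\equiv0.
\]
The map $\lambda\mapsto v(\lambda)$ is injective and $3<N-1$. By Lemma \ref{koszul} in degrees $1$ and $3$,
\[
\dot\Gamma_a^\nu=X^\nu v_a,\qquad\dot C_a=v_a\wedge\beta
\]
for some scalars $X^\nu$ and some $\beta\in\Lambda^2F$. Put $\xi^\nu=g^{\nu\mu}\xi_\mu$. The corresponding variations are $\dot g^{\mu\nu}=X^\mu\xi^\nu+X^\nu\xi^\mu$ and $\dot\rho=-\rho\,X^\mu\xi_\mu$. So the symbol of the first equation in (\ref{gaugeeq}) is
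\[
\xi_\mu(\dot\rho\,g^{\mu\nu}+\rho\,\dot g^{\mu\nu})=\rho\,|\xi|^2X^\nu.
\]
Hence $X=0$ and $\dot\Gamma=0$. The symbol of the second equation is then $T_\xi\beta$, so $\beta=0$.
\end{proof}

\begin{theorem}\label{analytic}
For a model with $N\ge5$ supercharges, the coefficients are real analytic near the origin of every normal chart. The charts with analytic coefficients form real analytic structures on $M$ and $F$, and the metric is analytic.
\end{theorem}

\begin{proof}
Work in a chart of Lemma \ref{gauge} and apply $B^\nu(U)^{T}\partial_\nu$ to (\ref{system}). We obtain an analytic second order system for $U$ with as many equations as unknowns. Its principal symbol is $(B^\mu\xi_\mu)^{T}(B^\nu\xi_\nu)$, which is invertible by Lemma \ref{symbol}. So $U$ is analytic by (E2).

In any chart with analytic coefficients, $g$ and $\nabla$ are analytic. So are the exponential map and the parallel transport. Hence such a chart is analytically related to the normal charts at each of its points. The remaining assertions follow.
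\end{proof}

\begin{corollary}
If a smooth metric is not real analytic in any atlas, then it is not the metric of a model with five supercharges, however large the number of fermions.
\end{corollary}

\section{Polynomial cohomology}

In this section we will solve the linearized equations in polynomials. Let $N=9$, and let $\Gamma_a^\mu\in\R^n$ be constant vectors satisfying (Q2) with $g^{\mu\nu}=\delta^{\mu\nu}$. We write $F=\C^n$ and $\Pol=\C[x^1,\dots,x^d]$. For $m\in\{0,-2\}$ consider the complex
\[
\CK(m)^i=\Lambda^iF\otimes R_{i+m}\otimes\Pol,\qquad D=\Gamma^\mu(\lambda)\wedge\partial_\mu.
\]
The derivatives $\partial_\mu$ commute with $D$, so they act on the cohomology.

\begin{lemma}\label{kill}
Every partial derivative of order $\kappa$ annihilates $H^i(\CK(m))$ for $i\le3$.
\end{lemma}

\begin{proof}
Fix $\eta\in\R^d$ and put $\partial_\eta=\eta_\mu\partial_\mu$. The operators $\partial_\eta^\kappa$ span the derivatives of order $\kappa$, so it suffices to treat them.

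Define $\varphi:F\to V$ by $\varphi(w)_b=\ip{w}{\Gamma_b\eta}$. The $b$-th component of $\varphi(\Gamma^\mu(\lambda))\partial_\mu$ is
\[
\sum_aM_{ba}\lambda_a,\qquad M_{ba}=\ip{\Gamma_a^\mu}{\Gamma_b\eta}\,\partial_\mu.
\]
By (Q2) we have $M_{ab}+M_{ba}=2\delta_{ab}\partial_\eta$. So we can make $\Pol$ an $S$-module by letting $t$ act as $\partial_\eta$ and $L$ as the skew-symmetric part of $M$. Then $u$ acts as $\varphi(\Gamma^\mu(\lambda))\partial_\mu$.

Consider
\[
\CT^i=\Lambda^i(V\oplus F)\otimes R_{i+m}\otimes\Pol=\bigoplus_{r}\Lambda^{i-r}V\otimes\Lambda^rF\otimes R_{i+m}\otimes\Pol.
\]
The linear automorphism $(y,w)\mapsto(y+\varphi(w),w)$ of $V\oplus F$ induces an isomorphism of complexes from $(\CT,D)$ to $(\CT,u\wedge{}+D)$, and it commutes with $t$. The complex $\CK(m)$ is a direct summand of $(\CT,D)$. So it suffices to show that $t^{4e}$ annihilates the cohomology of $(\CT,u\wedge{}+D)$ in degrees $i\le3$.

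The operator $u\wedge$ preserves $r$, and $D$ raises it by one. For fixed $r$ the complex with the differential $u\wedge$ is $\CU(m+r)\otimes_S(\Lambda^rF\otimes\Pol)$, shifted by $r$. For $0\le r\le3$ we have $-2\le m+r\le3$, so Lemma \ref{universal} applies to it.

Let $z$ be a cocycle of degree $i\le3$, and let $z_r$ be its component with the smallest $r$. Then $u\wedge z_r=0$, so $t^ez_r=u\wedge h(z_r)$. Hence
\[
t^ez-u\wedge h(z_r)-Dh(z_r)
\]
is a cocycle cohomologous to $t^ez$, all of whose components have larger $r$. Only $r=0,1,2,3$ can occur, so $t^{4e}z$ is a coboundary.
\end{proof}

\begin{proposition}\label{exact}
Let $s=1$ or $s=3$. Suppose that $P\in\Lambda^sF\otimes R_1\otimes\Pol$ is homogeneous in $x$ of degree $j\ge k$ and that $DP\equiv0$. Then $P=D\beta$ for some $\beta\in\Lambda^{s-1}F\otimes\Pol$ that is homogeneous of degree $j+1$.
\end{proposition}

\begin{proof}
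Consider $\CK(1-s)$. Its first possibly nonzero term is $\Lambda^{s-1}F\otimes\Pol$, so the kernel of $D$ on this term is $H^{s-1}$. By Lemma \ref{kill} this kernel consists of polynomials of degree less than $\kappa$.

Let $P'$ be a cocycle in the next term, homogeneous of degree $l\ge\kappa+1$. We claim that $P'$ is a coboundary if all the $\partial_\mu P'$ are. Write $\partial_\mu P'=D\beta_\mu$ with $\beta_\mu$ homogeneous of degree $l$. Then $\partial_\nu\beta_\mu-\partial_\mu\beta_\nu$ lies in the kernel of $D$ and has degree $l-1\ge\kappa$, so it vanishes. Hence $\beta_\mu=\partial_\mu\beta'$ for some $\beta'$ homogeneous of degree $l+1$. Now $P'-D\beta'$ is constant and homogeneous of positive degree, so it is zero. This proves the claim.

The derivatives of $P$ of order $\kappa$ are coboundaries by Lemma \ref{kill}. The derivatives of order less than $\kappa$ have degree at least $j-\kappa+1\ge\kappa+1$. So the claim shows, by descending induction on the order, that $P$ is a coboundary.
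\end{proof}

\section{Finite determinacy}

Consider models near $0\in\R^d$ with $F$ the trivial bundle of rank $n$. Give $x^\mu$, $\psi^i$ and $p_\mu$ the {\it weights} $1$, $0$ and $-1$. The bracket adds weights. Write the Taylor expansion at $0$ as
\[
Q_a\sim\sum_{j\ge-1}Q_a^{[j]}.
\]
The term $Q_a^{[j]}$ of weight $j$ consists of the Taylor term of degree $j+1$ of $\Gamma_a^\mu p_\mu$ and that of degree $j$ of $C_a$. In particular $Q_a^{[-1]}=\Gamma_a^\mu(0)p_\mu$.

\begin{lemma}\label{step}
Let $Q$ and $Q'$ be models with nine supercharges and $g^{\mu\nu}(0)=\delta^{\mu\nu}$ that agree in weights less than $j$, where $j\ge k$. Then there is a local automorphism $\Phi$ of the Euclidean bundle $F$ such that $\Phi Q'$ and $Q$ agree in weights less than $j+1$. It fixes $0$ and acts trivially on $T_0\R^d$ and $F_0$.
\end{lemma}

\begin{proof}
Let $D$ be the operator of section 5 for the vectors $\Gamma_a^\mu(0)$. By (\ref{bracket}),
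\[
\delta:=\{Q^{[-1]}(\lambda),\cdot\,\}=D+p_\mu\,\iota(\Gamma^\mu(\lambda)|_{x=0}).
\]
We have $\delta^2\equiv0$, because $\{Q^{[-1]}(\lambda),Q^{[-1]}(\lambda)\}\equiv0$. Put
\[
P=Q'^{[j]}(\lambda)-Q^{[j]}(\lambda)=P^\nu p_\nu+P_0.
\]
Compare the terms of weight $j-1$ in $\{Q(\lambda),Q(\lambda)\}\equiv0$ and $\{Q'(\lambda),Q'(\lambda)\}\equiv0$. They give $\delta P\equiv0$.

The part of this equation without $p$ is $DP_0\equiv0$. By Proposition \ref{exact} with $s=3$ we have $P_0=D\beta$, where $\beta\in\Lambda^2F\otimes\Pol$ has degree $j+1$. Then $P-\delta\beta=\tilde P^\nu p_\nu$ is again killed by $\delta$, and the part linear in $p$ gives $D\tilde P^\nu\equiv0$. By Proposition \ref{exact} with $s=1$ we have $\tilde P^\nu=DX^\nu$, where $X^\nu\in\Pol$ has degree $j+2$. Hence $P=\delta f$ for
\[
f=X^\nu p_\nu+\beta.
\]
There are no relations in $R_1$, so $Q_a'^{[j]}-Q_a^{[j]}=\{Q_a^{[-1]},f\}$ for each $a$. Taking real parts, we may assume that $f$ is real.

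The element $f\in\CA^2$ is an infinitesimal automorphism of $F$ of weight $j+1>0$. Its flow at time one is defined near $0$, fixes $0$, and acts trivially on $T_0\R^d$ and $F_0$. Let $\Phi$ be this flow, acting on Taylor series by $\exp\{f,\cdot\,\}$. Then
\[
\Phi Q'_a=Q'_a-\{Q_a^{[-1]},f\}+(\mbox{terms of weight}>j),
\]
which is the assertion.
\end{proof}

\begin{theorem}\label{finite}
Let $k$ be the absolute constant in (\ref{const}). Suppose that two models with $N\ge9$ supercharges, with the same $d$ and $n$, have the same $k$-jet at the origins of some charts. Then they are isomorphic near these points.
\end{theorem}

\begin{proof}
After a common linear change of coordinates we have $g^{\mu\nu}(0)=\delta^{\mu\nu}$. Take the normal chart of each model for the standard bases of $\R^d$ and $\R^n$.

Choose any nine of the indices $a$. The corresponding supercharges form models $Q$ and $Q'$ with the same Hamiltonians as before, and hence with the same normal charts. They agree in weights less than $k$. By repeated use of Lemma \ref{step}, for every $j$ there is a local automorphism $\Phi_j$, fixing the origin and the bases, such that $\Phi_jQ'$ and $Q$ agree in weights less than $j$. The models $\Phi_jQ'$ and $Q'$ have the same coefficients in their normal charts. Since $j$ is arbitrary, Remark \ref{normal} shows that $Q$ and $Q'$ have the same Taylor series in their normal charts.

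This holds for every choice of nine indices, so it holds for all $N$ supercharges. By Theorem \ref{analytic} the coefficients in the normal charts are analytic. Hence they coincide near the origin, and identifying the two normal charts gives an isomorphism.
\end{proof}

\begin{corollary}
For fixed $d$, $n$ and $N\ge9$, the germs of models are parametrized, up to isomorphism, by a subset of a finite-dimensional vector space.
\end{corollary}

\begin{corollary}
Let $N\ge9$ and let $M$ be connected. If the model has the $k$-jet of a free model at one point, then its metric is flat everywhere.
\end{corollary}

\begin{proof}
The curvature vanishes on an open set by Theorem \ref{finite}, and it is analytic by Theorem \ref{analytic}.
\end{proof}

\section{Curved models}

We first check that the bounds $5$ and $9$ cannot be lowered. For a K\"ahler or hyperk\"ahler manifold take $F=TM\oplus TM$, with the two sets of fermions $\psi_1$ and $\psi_2$. Let $\pi$ be the momentum covariantized by the Levi-Civita connection. Let $I$ run over the identity and the one or three parallel complex structures. Then the elements $\ip{I\pi}{\psi_r}$, $r=1,2$, form the standard model with $4$ or $8$ supercharges (\cite{AF}; see also \cite[\S1.1]{FIS}).

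\begin{proposition}\label{sharp}
There are models with $N=4$ whose metric is not analytic in any atlas. For every $l\ge3$ there is a model with $N=8$ that has the $(l-2)$-jet of a free model at a point and is not flat in any neighborhood of that point.
\end{proposition}

\begin{proof}
Every metric on an oriented surface is K\"ahler. Take one on $\R^2$ that is flat on an open set but not everywhere.

For $N=8$ take the hyperk\"ahler metric of \cite{GH},
\[
w\,|dy|^2+w^{-1}(d\tau+\alpha)^2,\qquad w=1+\mathrm{Re}\,(y_1+\sqrt{-1}\,y_2)^l,\qquad d\alpha=*dw,
\]
near the origin of $\R^3\times\R$. We choose $\alpha$ with coefficients homogeneous of degree $l$. The complex structures are constant in the coframe $w^{1/2}dy_j$, $w^{-1/2}(d\tau+\alpha)$. The coefficients of the model involve only this coframe and its first derivatives, so their $(l-2)$-jet is that of a free model.

The Killing field $\partial_\tau$ has squared length $w^{-1}$. On a flat space this would be a polynomial of degree at most $2$ in Euclidean coordinates. That is impossible, since $w^{-1}-1$ vanishes at the origin to order exactly $l\ge3$.
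\end{proof}

Now let $N$ be arbitrary. For a suitable $n$ there are real $n\times n$ matrices $\gamma_1,\dots,\gamma_N$ such that $\gamma(\lambda)=\sum_a\lambda_a\gamma_a$ satisfies
\begin{equation}\label{clifford}
\gamma(\lambda)^T\gamma(\lambda)=\gamma(\lambda)\gamma(\lambda)^T=\lambda^2.
\end{equation}
Indeed, take $\gamma_N=1$ and let the others be anticommuting orthogonal complex structures on a Clifford module. Then
\[
Q^0(\lambda)=\ip{\gamma(\lambda)p}{\psi}
\]
is a free root model on $\R^n$.

\begin{proposition}\label{nil}
For every $N$ there is a root model with $N$ supercharges on a compact manifold that admits no flat metric.
\end{proposition}

\begin{proof}
Consider $\R^{3n}$ with the coordinates $x,y,z\in\R^n$, the momenta $p^x,p^y,p^z$, and three sets $\psi,\chi,\zeta$ of $n$ fermions. Put $\pi_j=p^y_j+x^jp^z_1$ and
\[
Q(\lambda)=\ip{\gamma(\lambda)p^x}{\psi}+\ip{\gamma(\lambda)\pi}{\chi}+\ip{\gamma(\lambda)p^z}{\zeta}.
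\]
By (\ref{bracket}) and (\ref{clifford}),
\begin{align*}
\{Q(\lambda),Q(\lambda)\}
&=\lambda^2\bigl(|p^x|^2+|\pi|^2+|p^z|^2\bigr)+2p^z_1\sum_j(\gamma(\lambda)^T\psi)_j(\gamma(\lambda)^T\chi)_j\\
&=\lambda^2\Bigl(|p^x|^2+|\pi|^2+|p^z|^2+2p^z_1\sum_j\psi^j\chi^j\Bigr).
\end{align*}
So this is a root model.

The vector fields $\partial_{x^j}$, $\partial_{y^j}+x^j\partial_{z^1}$ and $\partial_{z^j}$ are left invariant for the group law
\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+\ip{x}{y'}e_1),
\]
where $e_1$ is the first basis vector. Hence the model descends to the compact quotient by the lattice $\Z^{3n}$. This lattice has no abelian subgroup of finite index. By Bieberbach's theorem the quotient admits no flat metric.
\end{proof}

\begin{note}
Nilmanifolds of this kind are shown in \cite{GP} to be hyperk\"ahler with torsion, which is the case $N=4$. Clifford families of complex structures on extensions of groups of Heisenberg type are studied in \cite{BDM}.
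\end{note}

The second construction applies to any model with sufficiently many supercharges.

\begin{proposition}\label{warp}
Let $(M_1,F_1,\{Q^1_A\})$ be a model with $N+n$ supercharges and metric $g_1$. Then $\R^n\times M_1$ carries a model with $N$ supercharges, with the bundle $\R^n\oplus F_1$ and the metric
\[
|dx|^2+\frac{g_1}{1+|x|^2}.
\]
\end{proposition}

\begin{proof}
Let $H^1$ be the Hamiltonian of the given model, and put
\[
\tilde Q(\lambda)=\sum_{a=1}^N\lambda_aQ^1_a+\sum_{j=1}^n(\gamma(\lambda)x)_j\,Q^1_{N+j},\qquad Q(\lambda)=Q^0(\lambda)+\tilde Q(\lambda).
\]
The functions $x^j$ commute with the $Q^1_A$, so
\[
\{\tilde Q(\lambda),\tilde Q(\lambda)\}=2\bigl(\lambda^2+\ip{\gamma(\lambda)x}{\gamma(\lambda)x}\bigr)H^1=2\lambda^2(1+|x|^2)H^1.
\]
By (\ref{clifford}) we also have $\{Q^0(\lambda),\gamma(\lambda)x\}=\gamma(\lambda)\gamma(\lambda)^T\psi=\lambda^2\psi$. Hence $\{Q(\lambda),Q(\lambda)\}=2\lambda^2H$ with
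\[
H=\tfrac12|p|^2+(1+|x|^2)H^1+\sum_{j=1}^n\psi^jQ^1_{N+j}.
\]
The part of $H$ without fermions gives the stated metric.
\end{proof}

\begin{corollary}\label{holonomy}
For every $N$ there is a root model with $N$ supercharges on some $\R^d$ whose metric is complete and has holonomy $SO(d)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{warp} to a free root model on $\R^m$ with $N+n$ supercharges. We obtain a root model on $\R^{n+m}$ with the metric $|dx|^2+f^2|dy|^2$, where $f=(1+|x|^2)^{-1/2}$. Along a curve of finite length $x$ is bounded, so the metric is comparable there to the Euclidean one. Hence it is complete.

At $x=0$ we have $f=1$, $df=0$ and $\mathrm{Hess}\,f=-|dx|^2$. By the curvature formula for warped products, the curvature endomorphism of the pair $(\partial_{x^i},\partial_{y^j})$ is $\pm\,\partial_{x^i}\wedge\partial_{y^j}$ there. These endomorphisms lie in the holonomy algebra and generate $so(n+m)$.
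\end{proof}

A model with $N$ supercharges gives one with any smaller number. So Theorems \ref{analytic} and \ref{finite}, Propositions \ref{sharp} and \ref{nil}, and Corollary \ref{holonomy} give the following conclusion.

\begin{theorem}
Let $N\ge1$.
\begin{itemize}
\item[\rm(1)] All models with $N$ supercharges are real analytic if and only if $N\ge5$.
\item[\rm(2)] All models with $N$ supercharges are locally determined by a finite jet if and only if $N\ge9$. In that case the order of the jet can be taken to be an absolute constant.
\item[\rm(3)] For every $N$ there are root models with $N$ supercharges on compact manifolds that admit no flat metric, and on complete manifolds with holonomy $SO(d)$.
\end{itemize}
\end{theorem}

\end{document}
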